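\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\title{On products of conjugates in the isometry group of the Urysohn space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\inv}{^{-1}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\U}{\mathbb{U}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\tp}{tp}
\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\newcommand{\ind}{\mathop{\mathpalette\Ind{}}\nolimits}

\begin{document}
\maketitle

\begin{abstract}
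We give a short proof of the Tent--Ziegler criterion for a conjugacy class to
generate the automorphism group of a structure with a stationary independence
relation, and of their theorem that the isometry group of the Urysohn space is
simple modulo the bounded isometries. In both results the number of conjugates
drops from eight to six.
\end{abstract}

\section{Introduction}

Automorphism groups of homogeneous structures tend to have few normal
subgroups. Building on work of Lascar \cite{La} and of Macpherson and Tent
\cite{MT}, Tent and Ziegler \cite[Theorem~2.7]{TZ} found a general reason for
this. If a countable structure has a local stationary independence relation and
its automorphism group has a dense conjugacy class, then every automorphism is
a product of eight conjugates of any automorphism that \emph{moves maximally}.
They drew the same conclusion for unbounded isometries of the Urysohn space
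$\U$ \cite[Theorem~2.12]{TZ}. Their argument has since been adapted to other
independence relations \cite{EGT,CKT,Li}. A recent account, still with the
bound eight, is in \cite{BSWY}.

We prove both theorems from the definitions, with six conjugates. We keep
Lascar's plan of showing that certain sets of products of conjugates are
somewhere dense, and shorten the proof in three places. First, we use three
factors where \cite{TZ} uses four. Our set of products is invariant under
conjugation by the stabiliser of a finite set, so the map to be approximated
can itself be put in general position, and this does the work of the fourth
factor. The six-step preparation of \cite[Proposition~3.2]{TZ} gives way to an
explicit choice of three finite sets and one use of the hypothesis. Second, we
conclude by shrinking open sets, which works directly on $\U$. Analytic sets,
the topological zero--one law and the descent to a countable elementary
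substructure are not needed. Third, two one-point extensions of finite metric
spaces replace the metric Lemmas 4.2--4.5 of \cite{TZ}. The steps that we take
over from \cite{TZ} are credited and proved where they occur.

Section~\ref{S:terms} states the theorems and reduces the general one to a
density statement, which is proved in Section~\ref{S:proof}.
Section~\ref{S:ury} treats unbounded isometries.

\section{Terminology and notation}\label{S:terms}

Throughout, $\M$ is a countable structure or the Urysohn space, and $G$ is its
group of automorphisms (for $\U$, of isometries). The letters
$A,B,C,D,X,Y$ denote finite subsets of $\M$, enumerated as tuples when
necessary, and $AB$ means $A\cup B$. The pointwise stabiliser of $B$ in $G$ is
$\Fix(B)$. The \emph{type} $\tp(\bar a/B)$ is the $\Fix(B)$-orbit of the tuple
$\bar a$, and its members are its \emph{realisations}. Maps act on the left,
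$g^a=a\inv ga$, and $g^H=\{g^a: a\in H\}$.

We give $G$ the group topology whose basic open sets are the cosets
$f\Fix(A)$. For countable $\M$ this is the usual topology. A set is \emph{dense
in} $W$ if its closure contains $W$, and \emph{somewhere dense} if it is dense
in some non-empty open set.

The next two definitions and the example come from \cite{TZ}.

\begin{definition}
A \emph{stationary independence relation} is a relation $A\ind_BC$ between
finite subsets of $\M$ with the following properties.
\begin{enumerate}
\item {\rm(Invariance)} It is preserved by $G$.
\item {\rm(Monotonicity)} If $A\ind_BCD$, then $A\ind_BC$ and $A\ind_{BC}D$.
\item {\rm(Transitivity)} If $A\ind_BC$ and $A\ind_{BC}D$, then $A\ind_BD$.
\item {\rm(Symmetry)} If $A\ind_BC$, then $C\ind_BA$.
\item {\rm(Existence)} For all $A,B,C$ there is $c\in\Fix(B)$ with
  $c(A)\ind_BC$.
\item {\rm(Stationarity)} If $\tp(\bar a/B)=\tp(\bar a'/B)$, $\bar a\ind_BC$
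  and $\bar a'\ind_BC$, then $\tp(\bar a/BC)=\tp(\bar a'/BC)$.
\end{enumerate}
For a \emph{local} stationary independence relation only non-empty bases $B$
are considered.
\end{definition}

Note that $A\ind_BC$ implies $A\ind_BBC$. Indeed, some realisation $A'$ of
$\tp(A/B)$ satisfies $A'\ind_BBC$, and by Stationarity $A'$ and $A$ have the
same type over $BC$. Hence the conclusion of Transitivity improves to
$A\ind_BCD$. We use these two facts and Symmetry without comment.

\begin{example}\label{E:ury}\upshape
The space $\U$ is complete and separable, it contains a copy of every finite
metric space, and every isometry between finite subsets extends to an element
of $G$. Thus every finite metric extension of a finite subset of $\U$ can be
realised in $\U$. For $B\ne\emptyset$ let $A\ind_BC$ mean that
\[d(a,c)=\min_{b\in B}\bigl(d(a,b)+d(b,c)\bigr)
\quad\text{for all }a\in A,\ c\in C.\]
This is a local stationary independence relation. The formula defines an
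amalgam of any two finite extensions of $B$, which gives Existence, and it
determines the distances between them, which gives Stationarity. Transitivity
holds because $d(a,x)=d(a,c)+d(c,x)$ and $d(a,c)=d(a,b)+d(b,c)$ together imply
$d(a,x)\ge d(a,b)+d(b,x)$. The other three axioms are immediate.
\end{example}

\begin{definition}
An element $g\in G$ \emph{moves maximally} if every type over a non-empty
finite set $X$ has a realisation $\bar x$ such that $A=X\bar x$ satisfies
\begin{equation}\label{eq:max}
A\ind_Xg(A)\qquad\text{and}\qquad A\ind_{g(X)}g(A).
\end{equation}
\end{definition}

This is \cite[Definition~2.5]{TZ}, with the base added to one side of each
relation. By Invariance the property passes to $g\inv$ and to the conjugates of
$g$. We call $G$ \emph{topologically transitive} if every non-empty open subset
that is invariant under conjugation is dense.

\begin{theorem}\label{T:main}
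Let $\M$ carry a local stationary independence relation, and let $G$ be
topologically transitive. If $g\in G$ moves maximally, then every $f\in G$ is a
product of six conjugates of $g$.
\end{theorem}

Applied to $fg^{-2}$, the theorem also writes $f$ as a product of exactly eight
conjugates. So \cite[Theorem~2.7]{TZ} follows from the first case of the next
lemma, for which compare \cite[Lemma~2.8]{TZ} and \cite[Section~2]{EGT}.

\begin{lemma}\label{L:trans}
The group $G$ is topologically transitive if it has a dense conjugacy class, if
$\M$ has a stationary independence relation, or if $\M=\U$.
\end{lemma}
\begin{proof}
Let $O$ be non-empty, open and invariant. A dense conjugacy class meets $O$ and
so lies in $O$, which settles the first case. In the other cases take
$f_1\in G$, $f_2\in O$ and any $A$ so large that $f_2\Fix(A)\subseteq O$. It is
enough to find $c,e\in G$ such that $e$ agrees with $f_1$ on $A$ and with
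$cf_2c\inv$ on $c(A)$, for then $e\in O\cap f_1\Fix(A)$. Put
$D_i=A\cup f_i(A)$.

In the second case choose $c$ with $c(D_2)\ind_\emptyset D_1$. By Stationarity
the two partial maps extend to elements of $\Fix(c(D_2))$ and $\Fix(D_1)$
respectively, and we let $e$ be their product. In the third case choose $c$ so
that all distances between $D_1$ and $c(D_2)$ equal one large constant. The
union of the two partial maps is then an isometry.
\end{proof}

\begin{corollary}\label{C:main}
If $\M$ has a stationary independence relation and $g$ moves maximally, then
$G=(g^G)^6$.\qed
\end{corollary}

We do not know whether six is optimal. For a set without structure the best
bound is four, by results of Bertram and Moran (see \cite[Section~1]{DG}).

Unbounded isometries, that is, those $g$ with $\sup_xd(x,g(x))=\infty$, exist
on $\U$ by \cite[Proposition~17]{CV}. For them Section~\ref{S:ury} will give:

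\begin{theorem}\label{T:ury}
If $g$ is an unbounded isometry of\/ $\U$, then every isometry of\/ $\U$ is a
product of six conjugates of $g$. In particular, the quotient of the isometry
group by the normal subgroup of bounded isometries is simple.
\end{theorem}

Theorem~\ref{T:main} rests on the following density statement.

\begin{proposition}\label{P:dense}
Let $\M$ carry a local stationary independence relation, let $g_1,g_2,g_3$ move
maximally, and let $H=\Fix(X)$ with $X$ finite and non-empty. Then
$g_3^Hg_2^Hg_1^H$ is somewhere dense in $G$.
\end{proposition}

To pass to limits, give $\M$ the discrete metric if it is countable, and fix a
dense sequence $m_1,m_2,\dots$ in $\M$. Suppose that $h_n\in G$ and that for
each $j$ the sequences $h_n(m_j)$ and $h_n\inv(m_j)$ are eventually constant.
As the $h_n$ are isometries of a complete space, $h_n$ and $h_n\inv$ converge
pointwise on $\M$, and the limits are mutually inverse elements of $G$. Recall
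also that products and inverses in an isometry group respect pointwise limits.

\begin{proof}[Proof of Theorem~\ref{T:main} from Proposition~\ref{P:dense}]
For $a=(a_1,a_2,a_3)\in G^3$ put
\[\phi(a)=g^{a_3}g^{a_2}g^{a_1},\qquad\psi(a)=f\phi(a)\inv.\]
We want $u,v\in G^3$ with $\phi(u)=\psi(v)$, since then $f=\phi(u)\phi(v)$.
Both maps are continuous. By the proposition, applied to $g_i=g^{a_i}$, both
send non-empty open sets to somewhere dense sets.

Call a pair $(U,V)$ of open subsets of $G^3$ \emph{good} if $\phi(U)$ and
$\psi(V)$ are dense in a common non-empty open set $W$. The interior of the
closure of $\phi(G^3)$ is non-empty and invariant under conjugation. So
$\phi(G^3)$ is dense in $G$, and $(G^3,G^3)$ is good.

If $(U,V)$ is good, then so is $(U',V)$ for every non-empty open subset $U'$ of
the non-empty open set $U\cap\phi\inv(W)$, because $\phi(U')$ is dense in some
non-empty open subset of $W$. Given $m\in\M$, we can therefore shrink $U$,
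keeping the pair good, until the locally constant functions
\[a\mapsto a_i(m),\qquad a\mapsto a_i\inv(m),\qquad a\mapsto\phi(a)(m)\]
are constant on $U$. We then shrink $V$ in the same way, with $\psi$ in place
of $\phi$. Now $\phi(a)(m)=\psi(b)(m)$ for all $a\in U$ and $b\in V$, since the
closures of $\phi(U)$ and $\psi(V)$ meet.

Doing this for $m=m_1,m_2,\dots$ in turn gives a decreasing sequence of good
pairs $(U_n,V_n)$. Pick $u_n\in U_n$ and $v_n\in V_n$. By the remark before the
proof, these triples converge pointwise to some $u,v\in G^3$, and $\phi(u)$
agrees with $\psi(v)$ at every $m_j$. Hence $\phi(u)=\psi(v)$.
\end{proof}

\section{Proof of Proposition~\ref{P:dense}}\label{S:proof}

Fix a local stationary independence relation on $\M$. The first lemma restates
maximal movement with the set held fixed and the automorphism varying.

\begin{lemma}\label{L:move}
Let $g$ move maximally and let $\emptyset\ne X\subseteq A$. Then some
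$h\in g^{\Fix(X)}$ satisfies $h(A)\ind_XA$ and $h\inv(A)\ind_XA$.
\end{lemma}
\begin{proof}
Choose $a\in\Fix(X)$ such that $a(A)$ satisfies \eqref{eq:max}, and put
$h=g^a$. Applying $a\inv$ gives $A\ind_Xh(A)$ and $A\ind_{h(X)}h(A)$. Now apply
$h\inv$ to the second relation.
\end{proof}

The second lemma is a form of \cite[Lemma~3.6]{TZ}.

\begin{lemma}\label{L:fit}
Let $g$ move maximally and let $\emptyset\ne X\subseteq A$. Suppose that
$k\in G$ agrees with $g$ on $X$, and that $k(X)\ind_XA$ and
$k(A)\ind_{k(X)}A$. Then some element of $g^{\Fix(X)}$ agrees with $k$ on $A$.
\end{lemma}
\begin{proof}
Take $h=g^a$, $a\in\Fix(X)$, from Lemma~\ref{L:move}. On $X$ we have $k=ah$, so
the tuples $h(X)$ and $k(X)$ have the same type over $X$. Both are independent
from $A$ over $X$, so Stationarity gives $c\in\Fix(A)$ with $ch=k$ on $X$.

The tuples $ch(A)$ and $k(A)$ now have the same type over $k(X)$. Applying $ch$
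to $A\ind_Xh\inv(A)$ gives $ch(A)\ind_{k(X)}A$. By Stationarity again there is
$c'\in\Fix(A)$ with $c'ch=k$ on $A$. The conjugate $(c'c)h(c'c)\inv$ is as
required.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:dense}]
The set $P=g_3^Hg_2^Hg_1^H$ is invariant under conjugation by $H$, and it does
not change if $g_1$ is replaced by an $H$-conjugate. Put
\[Y_2=g_2(X)\cup g_3\inv(X),\qquad Y_1=g_2\inv(Y_2),\qquad Y_3=g_3(Y_2),\]
so that $X\subseteq Y_1\cap Y_3$. By Lemma~\ref{L:move} for
$X\subseteq Y_1Y_2Y_3$, we may assume that $Y_0=g_1\inv(Y_1)$ satisfies
$Y_0\ind_XY_1Y_2Y_3$. By Monotonicity,
\begin{equation}\label{eq:Y}
Y_2\ind_{Y_i}Y_0\qquad(i=1,3).
\end{equation}
We show that $P$ is dense in $W=g_3g_2g_1\Fix(Y_0)$. Given $f\in W$ and a
finite set $A_0\supseteq Y_0$, we have to find an element of $P$ which agrees
with $f$ on $A_0$.

Since $f(Y_0)=Y_3$, conjugation by any $c\in\Fix(Y_0Y_3)\subseteq H$ preserves
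both $W$ and $P$. So we are free to replace $f$ and $A_0$ by $cfc\inv$ and
$c(A_0)$, which replaces $A_3=f(A_0)$ by $c(A_3)$. By Existence we may thus
assume that
\[Y_2\ind_{Y_3Y_0}A_3.\]
Lemma~\ref{L:move} for $Y_0Y_1\subseteq A_0Y_1Y_2$ gives
$h_1\in g_1^{\Fix(Y_0Y_1)}\subseteq g_1^H$ such that $A_1=h_1(A_0)$ satisfies
\[Y_2\ind_{Y_1Y_0}A_1.\]
Note that $h_1$ agrees with $g_1$ on $Y_0$. For $i=1,3$ we now have
$Y_i\subseteq A_i$ and, by \eqref{eq:Y} and Transitivity,
\begin{equation}\label{eq:A}
Y_2\ind_{Y_i}A_i.
\end{equation}

As in \cite[Proposition~3.4]{TZ}, we join $A_1$ to $A_3$ through an independent
middle set. By Existence there is $k_1\in\Fix(Y_2)g_2$ such that
$A_2=k_1(A_1)$ satisfies
\begin{equation}\label{eq:mid}
A_2\ind_{Y_2}A_1A_3.
\end{equation}
Put $k_3=k_1h_1f\inv$. For $i=1,3$ the map $k_i$ sends $A_i$ to $A_2$ and $Y_i$
to $Y_2$. Moreover $k_1=g_2$ on $Y_1$ and $k_3=g_3\inv$ on $Y_3$. By
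\eqref{eq:A} and \eqref{eq:mid}, Lemma~\ref{L:fit} applies to $g_2,k_1$ with
$Y_1\subseteq A_1$, and to $g_3\inv,k_3$ with $Y_3\subseteq A_3$. It yields
$h_2\in g_2^H$ and $h_3\in g_3^H$ such that $h_2=k_1$ on $A_1$ and
$h_3\inv=k_3$ on $A_3$. On $A_0$ we obtain
\[h_3h_2h_1=k_3\inv k_1h_1=f.\qedhere\]
\end{proof}

This completes the proof of Theorem~\ref{T:main}.

\section{Application to the Urysohn space}\label{S:ury}

Following \cite{TZ}, say that $g$ moves \emph{almost maximally} if every type
of a single element over a non-empty finite set $X$ has a realisation $x$ with
$x\ind_Xg(x)$. The next lemma holds for any local stationary independence
relation. Its proof combines \cite[Lemma~2.6]{TZ} with the idea that opens the
proof of \cite[Proposition~4.1]{TZ}.

\begin{lemma}\label{L:almost}
If $g$ moves almost maximally, then $g$ moves maximally.
\end{lemma}
\begin{proof}
Fix $X\ne\emptyset$. By Existence, \eqref{eq:max} holds for $A=X$. Since a type
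can be realised one coordinate at a time, it suffices to show that if
$A\supseteq X$ satisfies \eqref{eq:max}, then every type of a single element
over $A$ has a realisation $x$ such that $Ax$ satisfies \eqref{eq:max}.

Put $B=A\cup g(A)\cup g\inv(A)$. Choose a realisation independent from $B$ over
$A$, and apply the hypothesis to its type over $B$. This gives a realisation
$x$ with $x\ind_AB$ and $x\ind_Bg(x)$. Hence
\[x\ind_ABg(x)\qquad\text{and}\qquad g(x)\ind_{g(A)}Ag(A),\]
the latter because $g(B)$ contains $Ag(A)$. Let $D$ be $X$ or $g(X)$. By
Monotonicity,
\[x\ind_{DA}g(Ax)\qquad\text{and}\qquad A\ind_{Dg(A)}g(x).\]
By Transitivity, the second relation and $A\ind_Dg(A)$ give $A\ind_Dg(Ax)$.
Together with the first relation this gives $Ax\ind_Dg(Ax)$.
\end{proof}

In view of Corollary~\ref{C:main}, the lemma also lowers the sixteen conjugates
of \cite[Corollary~5.4]{TZ} to six.

We return to $\U$. As in \cite[Section~4]{TZ}, we first realise a
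\emph{prolongation} of the given type, in which all distances are increased by
the same amount, by a point of large displacement. The shortcut is that every
distant point lies within a fixed distance of a realisation of some
prolongation.

\begin{proposition}\label{P:unb}
Every unbounded isometry $g$ of\/ $\U$ moves almost maximally.
\end{proposition}
\begin{proof}
Consider $\tp(a/X)$, where $a\in\U$ and $X\ne\emptyset$. We may assume that
$a\ind_Xg\inv(X)$. Put $Y=X\cup g\inv(X)$ and
\[K=\max_{y\in Y}d(a,y),\qquad
\delta=\min_{y\in X}\bigl(d(a,y)+d(a,g\inv(y))\bigr)\le2K.\]
Since $g$ is unbounded and $d(w,g(w))\le2d(a,w)+d(a,g(a))$ for all $w$, there
is a point $w$ with $d(w,g(w))\ge6K$ whose distance $r=d(a,w)$ from $a$ exceeds
$2K$. Choose $z$ with
\[d(z,w)=2K,\qquad d(z,y)=d(a,y)+r\quad(y\in Y).\]
This is possible: the triangle inequalities for $z$ and two points of $Y$ are
clear, and those for $z,w,y$ follow from
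\[0\le d(a,y)+r-2K\le r-d(a,y)\le d(w,y)\le d(a,y)+r.\]
We have $d(z,g(z))\ge6K-4K\ge\delta$. Next choose $x$ with
\[d(x,z)=r,\qquad d(x,y)=d(a,y)\quad(y\in X),\]
which is possible because $d(z,y)=r+d(a,y)$. Then $x$ realises $\tp(a/X)$. By
Existence we may assume that $x\ind_{Xz}g(z)$. So $d(x,g(z))$ equals either
$r+d(z,g(z))$ or, for some $y\in X$,
\[d(x,y)+d(g\inv(y),z)=d(a,y)+d(a,g\inv(y))+r.\]
In both cases $d(x,g(z))\ge\delta+r$. As $d(g(x),g(z))=r$, it follows that
$d(x,g(x))\ge\delta$.

Finally let $y\in X$ attain the minimum $\delta$. Since $a\ind_Xg\inv(X)$,
there is $y'\in X$ with
\[d(a,g\inv(y))=d(x,y')+d(y',g\inv(y))\ge d(x,g\inv(y))=d(y,g(x)).\]
Therefore $d(x,y)+d(y,g(x))\le\delta\le d(x,g(x))$, which shows that
$x\ind_Xg(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:ury}]
An unbounded isometry moves maximally by Proposition~\ref{P:unb} and
Lemma~\ref{L:almost}. By Example~\ref{E:ury} and Lemma~\ref{L:trans},
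Theorem~\ref{T:main} applies to it. In particular, a normal subgroup that
contains an unbounded isometry is all of $G$.
\end{proof}

\end{document}
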